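\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\zn}{zn}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\begin{document}
\title{Multi-component linear quadrilateral lattice equations\\ and consistency in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compatible systems of autonomous linear quadrilateral lattice equations with invertible coefficients are classified, for any number of components and any number of lattice directions.
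The scalar canonical forms are indexed by trees, and include a family missing from the known three-dimensional list.
Every non-degenerate homogeneous equation with two components lies in a covariant compatible family, an irreducible one with three components does so exactly when a rank condition holds, and the generic equation with three or more components does not.
\end{abstract}

\section{Introduction}

The linear members of a class of integrable equations carry information about the whole class.
Linearising a compatible non-linear system about a regular constant solution produces a compatible linear one, whose plane waves are the starting point for soliton solutions.
What is impossible for linear systems therefore restricts the non-linear theory too.

An equation on a quadrilateral is multidimensionally consistent when it can be imposed, together with equations of the same shape, on all coordinate planes of a higher dimensional lattice \cite{nw,bs}.
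In the familiar examples the system is also {\it covariant}: each direction carries a lattice parameter, and one formula gives the equation on every plane.
Scalar multi-affine equations have been classified under various further assumptions in \cite{abs1,abs2,boll,hie19}.
The linear case was taken up by Atkinson \cite{atk}, who considered scalar autonomous systems in three directions, gave two canonical forms, and concluded that every scalar linear equation is consistent.

Since then King and Nijhoff \cite{kn} have studied the Lagrangian structure of a scalar linear equation, and Bobenko and Suris \cite{bs2} have found elliptic coefficients in classifying scalar linear equations of three-leg form on bipartite graphs.
Consistent systems with several components have been obtained from an ansatz \cite{hie11} and by extending scalar ones \cite{zkz}.
To our knowledge the linear systems have not been classified when there is more than one component, or when there are more than three directions.

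Here we remove both restrictions.
We read the consistency conditions as a Gr\"obner basis criterion, and this leads to a classification by sheaves on curves with no genericity assumption (Theorem \ref{t1}).
For one component it becomes a list of explicit forms (Theorem \ref{t2}), which extends the theorem of \cite{atk} and repairs an omission in it.
For any irreducible equation it gives all non-degenerate compatible extensions (Theorem \ref{t3}).
Finally we decide which of these equations are covariant (Theorem \ref{t4}), and find that the scalar picture persists for two components and breaks down at three.

\section{Imposing consistency in $N$ directions}

Let $u:\Z^N\to\C^r$ with $N\ge2$. Write $T_i$ for the shift in direction $i$, and $u_i=T_iu$, $u_{ij}=T_iT_ju$.
The systems to be classified are
\begin{equation}\label{sys}
u_{ij}=A_{ij}u+B_{ij}u_i+B_{ji}u_j+d_{ij},\qquad i\ne j,
\end{equation}
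with constant coefficients $A_{ij}=A_{ji}\in GL_r(\C)$, $B_{ij}\in GL_r(\C)$ and $d_{ij}=d_{ji}\in\C^r$.
Invertibility means that each equation can be solved for any of its four vertices.
The system is {\it compatible} if, for all distinct $i,j,k$, the three ways of computing $u_{ijk}$ from arbitrary $u,u_i,u_j,u_k$ agree.
It is {\it homogeneous} if all $d_{ij}$ vanish.
The setting of \cite{atk} is $r=1$, $N=3$.

Equation (\ref{sys}) reads $Q_{ij}(T_i,T_j)u=d_{ij}$, where the {\it symbol} is
\[
Q_{ij}=x_ix_jI-B_{ij}x_i-B_{ji}x_j-A_{ij}.
\]
Shift (\ref{sys}) in direction $k$ and eliminate $u_{ik}$ and $u_{jk}$. The result is $S_{ijk}(T)u=d_{ijk}$, where
\begin{equation}\label{S}
S_{ijk}=x_kQ_{ij}+B_{ij}Q_{ik}+B_{ji}Q_{jk},\qquad d_{ijk}=d_{ij}+B_{ij}d_{ik}+B_{ji}d_{jk},
\end{equation}
and $S_{ijk}-x_ix_jx_kI$ has degree at most one.
So compatibility means that $S_{ijk}$ and $d_{ijk}$ are symmetric in their indices.

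Let $R=\C[x_1,\dots,x_N]$, let $J\subset R^r$ be the submodule generated by the rows of the symbols, and put $M=R^r/J$.
The images in $M$ of the standard basis vectors form a column $\psi$ with $Q_{ij}\psi=0$.
We call several columns {\it independent} if all their entries together are linearly independent over $\C$.
Let $\one=(1,\dots,1)$, and let $\C_\one$ be the module $\C$ on which every $x_i$ acts as $1$.
The following lemma does not use invertibility of the coefficients.

\begin{lem}
The following are equivalent:
{\rm(a)} every $S_{ijk}$ is symmetric;
{\rm(b)} the entries of $\psi$ and of the $x_i^a\psi$, $a\ge1$, form a basis of $M$;
{\rm(c)} the columns $\psi,x_1\psi,\dots,x_N\psi$ are independent.
When these hold, the $d_{ijk}$ are symmetric if and only if $d_{ij}=\varphi(Q_{ij})$, row by row, for some $\varphi\in\Hom_R(J,\C_\one)$.
\end{lem}

\begin{proof}
We use the theorems of Buchberger and Schreyer \cite[Chapter 15]{eis} in the following form. If the S-pairs belonging to a generating set of the relations among the leading terms reduce to zero, then the given elements are a Gr\"obner basis, and these reductions generate all relations among them.

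For an order refining total degree, the rows of $Q_{ij}$ have as leading terms the rows of $x_ix_jI$.
The relations among the monomials $m_{ij}=x_ix_j$ are generated by those of the form $x_km_{ij}-x_jm_{ik}$, because
\[
x_kx_lm_{ij}-x_ix_jm_{kl}=x_l(x_km_{ij}-x_im_{jk})+x_i(x_lm_{jk}-x_jm_{kl}).
\]
The S-pair $x_kQ_{ij}-x_jQ_{ik}$ reduces to $S_{ijk}-S_{ikj}$, so (a) implies (b).
Clearly (b) implies (c).
The matrix $S_{ijk}-S_{ikj}$ has degree at most one and annihilates $\psi$, so (c) implies (a).

The identities $S_{ijk}=S_{ikj}$ then generate all relations among the rows of the symbols.
The assignment $Q_{ij}\mapsto d_{ij}$ respects them in $\C_\one$ exactly when $d_{ijk}=d_{ikj}$.
\end{proof}

We now regard $x_1,\dots,x_N$ as coordinates on $(\PP^1)^N$.
For a coherent sheaf $\cF$ and $n\in\Z^N$ write $\cF(n)=\cF\otimes\cO(n_1,\dots,n_N)$, and let $e_i$ be the $i$th unit vector.
Call $\cF$ {\it admissible} if
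\begin{itemize}
\item[(A1)] its support is one-dimensional and contains no point at which two coordinates lie in $\{0,\infty\}$;
\item[(A2)] $H^0(\cF(-e_i))=H^1(\cF(-e_i))=0$ for every $i$.
\end{itemize}
For an example, take a smooth curve of genus $g$ and $N$ functions of degree $r$ on it whose sets of zeros and poles are disjoint.
The functions map the curve to $(\PP^1)^N$, and the direct image of a general line bundle of degree $g+r-1$ is admissible.

\section{Classification and canonical forms}

The form (\ref{sys}) and its compatibility are preserved by the point transformations
\[
u\to Gu+\beta,\qquad G\in GL_r(\C),\quad\beta\in\C^r.
\]
In the scalar case we also use the gauge transformations of \cite{atk}.
These are $u\to u+\sum\beta_in_i$ for a system invariant under translations of $u$, and $u\to u\prod\gamma_i^{n_i}$ for a homogeneous system, where the $n_i$ are the lattice coordinates.

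\begin{thm}\label{t1}
For all $r\ge1$ and $N\ge2$, compatible systems {\rm(\ref{sys})} up to point transformations correspond one-to-one to isomorphism classes of pairs $(\cF,\varepsilon)$, where $\cF$ is an admissible sheaf with $h^0(\cF)=r$ and $\varepsilon\in\Ext^1(\cF,\C_\one)$.
If the column $\psi$ is a basis of $H^0(\cF)$, the system is
\begin{equation}\label{canon}
u_{ij}=B_{ij}u_i+B_{ji}(u_j-Z_{ij}u)+d_{ij},
\end{equation}
where the matrices are determined by
\[
x_j\psi=B_{ij}\psi\ \text{ in }\ \cF|_{x_i=\infty},\qquad x_j\psi=Z_{ij}\psi\ \text{ in }\ \cF|_{x_i=0},
\]
and $d_{ij}=\varphi(Q_{ij})$ for any $\varphi\in\Hom_R(J,\C_\one)$ representing $\varepsilon$.
\end{thm}

\begin{proof}
Suppose first that $\cF$ is admissible.
By (A2) it has no non-zero subsheaf of finite support.
No component of the support lies in $x_i=0$ or $x_i=\infty$, since another coordinate would take the value $\infty$ on it, contrary to (A1).
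Hence
\[
0\to\cF(-e_i)\to\cF\to\cF|_{x_i=\infty}\to0
\]
is exact and its last term has finite support.
By (A2), $H^1(\cF)=0$ and $\psi$ restricts to a basis of the last term.

For $n\ge0$, view the sections of $\cF(n)$ as sections of $\cF$ with poles of order at most $n_i$ along $x_i=\infty$.
These divisors are disjoint on the support.
The poles can therefore be removed one order at a time, in exactly one way, by subtracting combinations of entries of the $x_i^a\psi$. Thus
\begin{equation}\label{basis}
\text{the entries of $\psi$ and of the $x_i^a\psi$, $1\le a\le n_i$, form a basis of $H^0(\cF(n))$.}
\end{equation}
Taking $n=e_i+e_j$ gives a unique relation $x_ix_j\psi=(A_{ij}+B_{ij}x_i+B_{ji}x_j)\psi$.
Admissibility is unchanged by $x_i\to1/x_i$, so any three of the columns $\psi$, $x_i\psi$, $x_j\psi$, $x_ix_j\psi$ are independent. The coefficient matrices are therefore invertible.
Condition (c) of the Lemma follows from (\ref{basis}), so the homogeneous system is compatible.
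Restricting the relation to $x_i=0$, and to $x_i=\infty$ after division by $x_i$, gives the matrices in (\ref{canon}).

Now start from a compatible homogeneous system.
Homogenise each $Q_{ij}$ in $x_i$ and in $x_j$ separately. This gives a multigraded version of $M$, and we let $\cF$ be its sheaf.
The piece of degree $n\ge0$ is spanned by the elements listed in (\ref{basis}), because reduction by the symbols raises no partial degree. These elements are independent by the Lemma.
So $\cF$ has Hilbert polynomial $r(1+\sum n_i)$, and its support is one-dimensional.
At a point with $x_i,x_j\in\{0,\infty\}$ the homogenised $Q_{ij}$ reduces to one of its four invertible coefficients. This proves (A1).

To prove (A2), replace $A_{ij},B_{ij}$ by $t^2A_{ij},tB_{ij}$.
The $S_{ijk}$ remain symmetric for all $t\in\C$, so the graded pieces keep the same bases and we get a flat family $\cF_t$.
For $t\ne0$ the sheaf $\cF_t$ is the image of $\cF$ under $x\to tx$.
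At $t=0$ it is $\cO_Y^{\,r}$, where $Y$ is the union of the $N$ coordinate lines through the origin.
A section of $\cO_Y(-e_i)$ vanishes on the $i$th line and is constant on the others, so it is zero.
By semicontinuity $H^0(\cF_t(-e_i))=0$ for small $t$, and hence for all $t$.
The Hilbert polynomial vanishes at $-e_i$, so $H^1$ vanishes too.
It follows that $H^1(\cF_t)=0$ and that the spaces $H^0(\cF_t)$ form a vector bundle of rank $r$.
The entries of $\psi$ are a basis at $t=0$, hence for small $t$, and hence at $t=1$ by scaling.

The two constructions are mutually inverse, by (\ref{basis}) and the uniqueness of the relations. Changing the basis $\psi$ corresponds to $u\to Gu$.

It remains to treat the constants, which by the Lemma are the elements of $\Hom_R(J,\C_\one)$. In the exact sequence
\[
\Hom_R(R^r,\C_\one)\to\Hom_R(J,\C_\one)\to\Ext^1_R(M,\C_\one)\to0
\]
the first map sends $\beta\in\C^r$ to the constants $Q_{ij}(1,1)\beta$. Its image therefore consists of the changes produced by translating $u$.
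Since $M$ is the restriction of $\cF$ to $\C^N$, the last group is $\Ext^1(\cF,\C_\one)$.
\end{proof}

We record where the ingredients come from.
For $N=2$ there is no consistency condition, and the correspondence between such matrix polynomials and line bundles on curves is well known, see for example \cite{kor,ms}.
Condition (A2) is a multigraded form of the Ulrich condition \cite{es}.
With variable coefficients, compatibility of linear quadrilateral equations is the discrete Darboux system \cite{ds}, and solutions of it are constructed from curves in \cite{akv}.
What Theorem \ref{t1} adds is that every autonomous system comes from a curve, provided that reducible and non-reduced curves, and sheaves other than line bundles, are allowed.

To make the scalar case explicit, define a {\it tree of lines} to be a connected reduced curve $Y\subset(\PP^1)^N$ such that each $x_i$ is non-constant on exactly one component and maps that component isomorphically to $\PP^1$.
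The components, or {\it lines}, thus partition the lattice directions.
They form no cycle, because $x_i$ separates the points of its own line and is constant on any connected union of other lines.
So all trees are obtained as follows. Partition the directions, take a line with coordinate $\kappa$ for each part, join the lines without cycles, and choose M\"obius functions
\[
x_i=c_i\,\frac{\kappa-p_i}{\kappa-q_i},
\]
each on its own line. On any other line $\sigma$ the function $x_i$ then has a determined constant value $a_{i\sigma}$.
If the line of $i$ passes through $\one$, we take $\kappa$ finite there and write $x_i'$ for $dx_i/d\kappa$ at that point.

\begin{thm}\label{t2}
Let $r=1$. Point and gauge transformations bring any compatible system to the following form, for some tree of lines satisfying {\rm(A1)}.
If $i$ and $j$ belong to the same line,
\begin{equation}\label{same}
c_ic_j(p_i-p_j)u+(q_i-q_j)u_{ij}=c_j(q_i-p_j)u_i+c_i(p_i-q_j)u_j.
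\end{equation}
If they belong to different lines $\rho$ and $\sigma$ respectively,
\begin{equation}\label{diff}
(T_i-a_{i\sigma})(T_j-a_{j\rho})u=
\begin{cases}\delta_{\rho\sigma}\,x_i'x_j'&\text{if both lines pass through }\one,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Conversely, these systems are compatible for every such tree and all constants $\delta_{\rho\sigma}=\delta_{\sigma\rho}$.
They can be made homogeneous only if all the $\delta_{\rho\sigma}$ vanish.
\end{thm}

\begin{proof}
The sheaf $\cF$ is generated by one section, so $\cF=\cO_Y$ for a curve $Y$ without embedded points. It is connected because $h^0=1$.
The length of $\cF|_{x_i=\infty}$ is one. It is also the sum of the degrees of $x_i$ on the components, counted with multiplicity.
Hence $Y$ is reduced and is a tree of lines.

Conversely, let $Y$ be a tree of lines.
The lines through a junction have independent tangents, since they involve disjoint sets of coordinates.
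Functions on $Y$ are thus locally functions on the lines that agree at the junctions, and $\chi(\cO_Y)=1$.
As before $\cO_Y(-e_i)$ has no sections, and its Euler characteristic is zero. So (A2) holds.

Substitution shows that the symbol of (\ref{same}) vanishes on the common line of $i$ and $j$. The rest of $Y$ gives no further values of $(x_i,x_j)$.
In (\ref{diff}), the first factor vanishes on the whole branch that leaves $\rho$ towards $\sigma$, and the second on the branch that leaves $\sigma$ towards $\rho$. These branches cover $Y$.
This identifies the symbols.

If $\one\notin Y$ then $\varepsilon=0$, and a translation removes the constants.
Suppose $\one\in Y$, and let $\mathfrak m$ be its maximal ideal. We need all linear functionals on $J/\mathfrak mJ$.
There are local coordinates $t_\rho,w_l$ at $\one$ in which $Y$ is the union of the $t_\rho$-axes, one for each line through $\one$.
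Locally $J$ is generated by the $w_l$ and the products $t_\rho t_\sigma$, $\rho\neq\sigma$.
Put $\partial_\rho=\sum x_i'\,\partial/\partial x_i$, summed over the directions of $\rho$.
The functionals
\[
f\mapsto\sum_i\beta_i\frac{\partial f}{\partial x_i}(\one),\qquad f\mapsto\partial_\rho\partial_\sigma f(\one)\quad(\rho\ne\sigma)
\]
vanish on $\mathfrak mJ$, because $f(\one)=\partial_\rho f(\one)=0$ for $f\in J$.
Those of the first kind take arbitrary values on the $w_l$ and vanish on the products.
Each one of the second kind is non-zero on exactly one product, namely $t_\rho t_\sigma$.
So together they span.

Evaluated on the symbols, the first kind gives the constants produced by $u\to u+\sum\beta_in_i$, and the second kind gives the right side of (\ref{diff}).
If $\delta_{\rho\sigma}\ne0$, only the additive gauge transformations are available, and they do not alter $(T_i-1)(T_j-1)u$. Point transformations only rescale it.
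\end{proof}

Trees of lines appear in the work of Cartwright and Sturmfels \cite{cs} as the points of the Hilbert scheme of the diagonal in $(\PP^1)^N$. The first two paragraphs of the proof recover their description.

Equation (\ref{same}) with all $c_i=1$ is the second canonical form of \cite{atk}. The first form there is the case of three lines through $\one$.
For $N=3$ there is one more way to have irremovable constants, namely to have exactly two lines through $\one$. Up to relabelling this gives
\begin{equation}\label{third}
\begin{aligned}
u_{12}+bu_1+cu_2-(1+b+c)u&=0,\\
u_{23}-u_2-u_3+u&=\delta(1+b),\\
u_{13}-u_1-u_3+u&=-\delta(1+c).
\end{aligned}
\end{equation}
For $\delta\ne0$ and $(b,c)\ne(-1,-1)$ this compatible system is equivalent to neither form: it cannot be made homogeneous, and the available transformations do not change its left side.
It must therefore be added to the theorem of \cite{atk}.
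The omission arises because, for these coefficients, the vectors $v_1,v_2,v_3$ of that paper span only a line in a two-dimensional kernel.

For $N\ge4$ there are new homogeneous systems as well.
The symbol of (\ref{same}) factorises only if $(p_i-q_i)(p_j-q_j)=0$.
If (\ref{same}) held on all planes, irreducibility of $Q_{12}$ and $Q_{34}$ would thus force that of $Q_{13}$.
This fails for the tree with lines $\{1,2\}$ and $\{3,4\}$.

From now on $r$ is arbitrary and all equations are homogeneous.
A single equation with symbol $Q(x,y)$ has the {\it dispersion curve} $C=\{\det Q=0\}\subset\PP^1\times\PP^1$, of bidegree $(r,r)$.
At infinite values of $x$ or $y$ we understand $Q$ to be homogenised.
Call the equation {\it non-degenerate} if $\det Q$ has no factor depending on only one variable, and {\it irreducible} if $\det Q$ is irreducible.
A system is non-degenerate if all its equations are.

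Let $Q$ be irreducible. Its sheaf $\cF$ is torsion-free of rank one on $C$, so the entries of $\psi$ can be regarded as rational functions on $C$.
Define the {\it spectral curve} to be $\Gamma=\operatorname{Spec}\mathcal{E}nd(\cF)$.
It is the partial normalisation of $C$ whose regular functions are, locally, the rational functions that multiply $\cF$ into itself. We view $\cF$ as a sheaf on $\Gamma$.
The role of lattice parameters is played by
\[
\Lambda=\{\text{morphisms } z:\Gamma\to\PP^1\text{ of degree $r$ such that $\psi$ and $z\psi$ are independent}\}.
\]
This is a locally closed subset of the variety of degree $r$ maps from the normalisation of $C$ to $\PP^1$.

\begin{thm}\label{t3}
Let $Q$ be irreducible.
Any $x_1,\dots,x_N\in\Lambda$ whose sets of zeros and poles are disjoint define a non-degenerate compatible system, whose symbols are determined by $Q_{ij}(x_i,x_j)\psi=0$.
Every non-degenerate compatible system with $Q_{12}=Q$ arises in this way, with $x_1=x$, $x_2=y$ and unique $x_3,\dots,x_N$.

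The set $\Lambda$ contains all M\"obius functions of $x$ and of $y$.
If $r\ge3$ and $\rank Q\ge r-1$ everywhere on $\PP^1\times\PP^1$, it contains nothing else.
\end{thm}

\begin{proof}
For a morphism $z$ of degree $m$, the sheaf $\cF\otimes z^*\cO(-1)$ has Euler characteristic $r-m$. Its sections are the linear relations between $\psi$ and $z\psi$.
So $z\in\Lambda$ exactly when this sheaf has no cohomology. In particular the M\"obius functions of $x$ and $y$ lie in $\Lambda$.
It also follows that the direct image of $\cF$ under $(x_1,\dots,x_N)$ is admissible, and so defines a compatible system.

Let $\cG$ be the sheaf of any compatible system.
By (\ref{basis}), its direct image under $(x_i,x_j)$ is the sheaf of $Q_{ij}$.
The dispersion curve of $Q_{ij}$ is thus the union of the one-dimensional images of the components of the support of $\cG$.
Hence the system is non-degenerate exactly when every coordinate is non-constant on every component. This holds for the systems just constructed.

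Suppose it holds for $\cG$, and that $Q_{12}=Q$.
Then $\pi=(x_1,x_2)$ is finite on the scheme-theoretic support $Y$ of $\cG$, and $\pi_*\cG=\cF$.
The action of $\pi_*\cO_Y$ on $\cF$ gives a morphism $f:\Gamma\to Y$ with $f_*\cF=\cG$.
By (A2) the coordinates of $f$ lie in $\Lambda$. They are determined by $Q_{1j}(x,x_j)\psi=0$.

Now suppose $r\geq3$ and $\rank Q\ge r-1$ everywhere.
Then $\cF$ is locally cyclic, hence invertible on $C$.
So $\Gamma=C$, which has arithmetic genus $(r-1)^2$ and dualising sheaf $\cO(r-2,r-2)$.
A general fibre $D$ of $z\in\Lambda$ consists of $r$ distinct smooth points and moves without base points.
By Riemann--Roch and duality, a form of bidegree $(r-2,r-2)$ that vanishes at all but one point of $D$ vanishes on $D$.

Embed $\PP^1\times\PP^1$ as a quadric in $\PP^3$, and suppose $P_1,P_2,P_3\in D$ are not collinear.
Take a plane through $P_1$ and $P_2$, and a plane through each of the other $r-3$ points, all missing $P_3$. Their product contradicts the previous statement.
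So $D$ lies on a line, which is contained in the quadric because $r\ge3$.
Thus the general fibre of $z$ is a fibre of $x$ or of $y$, and $z$ is a M\"obius function of one of them.
\end{proof}

The plane waves of the system in Theorem \ref{t3} are $u=\psi(P)\prod x_i(P)^{n_i}$, for general $P\in\Gamma$.

For $r=2$ and smooth $C$ the theorem gives an elliptic canonical form.
Here $C$ has genus one and $\cF$ has degree two.
After a point transformation we may take $\psi=(1,s(\xi))^{\mathsf T}$, where $s(\xi)=\sqrt k\,\sn(\xi;k)$.
Every function of degree two is a M\"obius function of some $s(\xi+\alpha)$, with $\alpha$ defined up to half-periods.
It lies in $\Lambda$ unless $\alpha$ is itself a half-period, that is, unless $s(\alpha)\in\{0,\infty\}$.
Choose the $\alpha_i$ so that two of them differ by a half-period only if they are equal, and put $s_i=s(\alpha_i)$, $s_{ij}=s(\alpha_i-\alpha_j)$.
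With $u=(v,w)^{\mathsf T}$, the system is
\begin{equation}\label{ell}
\begin{aligned}
(s_iX_i-s_jX_j)\,w&=s_{ij}(X_iX_j-s_is_j)\,v,\\
(s_iX_j-s_jX_i)\,v&=s_{ij}(1-s_is_jX_iX_j)\,w,
\end{aligned}
\end{equation}
where $X_i$ is a M\"obius function of $T_i$ and denominators are to be cleared.

To verify (\ref{ell}) it suffices to substitute $v=1$, $w=s(\xi)$ and $X_i=s(\xi+\alpha_i)$.
Each of the four terms of the first equation has the form $s(a)s(b)s(a+b)$. They cancel by the addition formula
\[
k^2\sn a\,\sn b\,\sn(a+b)=\zn a+\zn b-\zn(a+b)
\]
for Jacobi's zeta function.
The second equation follows on shifting $\xi$ by the half-period that inverts $s$.
These two identities are known as the statement that $s$ gives a singular solution of Adler's equation Q4 in Jacobi form \cite{ahn}.
So the generic two-component linear equation is the Q4 polynomial, with two opposite vertices read as shift operators and the other two as matrix indices.

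\section{Covariant families}

By Theorem \ref{t3} every irreducible equation has non-degenerate compatible extensions to any number of directions.
Covariance asks for more, because the two original directions must then be members of one continuous family.

Define a {\it covariant family} to consist of an irreducible variety $\cP$ of lattice parameters, a non-empty symmetric Zariski open set $U\subset\cP\times\cP$, and regular maps $A,B:U\to GL_r(\C)$ with $A(p,q)=A(q,p)$.
We require the coefficients $A_{ij}=A(p_i,p_j)$, $B_{ij}=B(p_i,p_j)$ to be compatible whenever all pairs $(p_i,p_j)$, $i\ne j$, lie in $U$.
Write $Q^{p,q}$ for the corresponding symbol.
An equation is {\it covariant} if it is a member of such a family. Equation (\ref{same}) is the model.

\begin{thm}\label{t4}
Let $Q$ be an irreducible equation with $r$ components, and let $g$ be the arithmetic genus of its spectral curve.
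\begin{itemize}
\item[\rm(i)] $Q$ is covariant if and only if $x$ and $y$ lie in a common irreducible component of $\Lambda$.
\item[\rm(ii)] If $Q$ is covariant then $g\le r(r-1)/2$. This bound is attained for every $r$.
\item[\rm(iii)] If $\rank Q\le1$ at some point of $\PP^1\times\PP^1$, then $Q$ is covariant. For $r=3$ the converse holds.
\end{itemize}
Moreover, every non-degenerate equation with $r\le2$ is covariant, and for each $r\ge3$ the generic equation is not.
\end{thm}

\begin{proof}
(i) Suppose a component $\cP$ of $\Lambda$ contains $x$ and $y$. Let $U$ consist of the pairs whose sets of zeros and poles are disjoint.
Theorem \ref{t3} supplies compatible coefficients.
They are regular on $U$, because locally they are the unique solution of linear equations obtained by evaluating $Q_{ij}\psi=0$ at $3r$ general points of $\Gamma$.

Conversely let $Q=Q^{p,q}$.
Let $V$ be the open set of $t\in\cP$ for which $Q^{p,t}$ is defined and irreducible, and let $V'$ be the same set for $Q^{q,t}$. Then $q\in V$ and $p\in V'$.
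For $t\in V\cap V'$, Theorem \ref{t3} gives $z_t\in\Lambda$ with
\[
z_t\,\bigl(xI-B(t,p)\bigr)\psi=\bigl(A(p,t)+B(p,t)x\bigr)\psi .
\]
By continuity the two columns in this equation are proportional for all $t\in V$. So it defines a rational function $z_t$ for all such $t$, with $z_q=y$.

The pair $(x,z_t)$ maps $\Gamma$ onto the irreducible curve $\det Q^{p,t}=0$ of bidegree $(r,r)$.
Since $x$ has degree $r$, this map is birational and $z_t$ has degree $r$.
On the normalisation, the common zeros of the numerator and denominator of $z_t$ thus form a divisor of constant degree, which can be cancelled in the family.
So $t\mapsto z_t$ is a morphism from $V$ to the variety of maps of degree $r$.
Therefore $y$ lies in the closure of the irreducible set $\{z_t:t\in V\cap V'\}\subset\Lambda$. By the same argument with $V'$, so does $x$.

(ii) Adjoin general parameters to $p$ and $q$, so that all the resulting equations are irreducible.
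This gives as many functions $z_1,z_2,\ldots\in\Lambda$ as we wish, any two of which map $\Gamma$ birationally onto its image.
Put $H_0=\cO_\Gamma$ and $H_{m+1}=H_m\otimes z_{m+1}^*\cO(1)$.
A general fibre $D$ of $z_{m+1}$ consists of smooth points $P_1,\dots,P_r$, on which each of $z_1,\dots,z_m$ takes $r$ distinct finite values.
For $0\le l\le\min(m,r-1)$ the product
\[
\prod_{i=1}^{l}\bigl(z_i-z_i(P_i)\bigr)
\]
is a section of $H_{m+1}$ that vanishes at $P_1,\dots,P_l$ but not at $P_{l+1}$.
So restriction to $D$ has rank at least $\min(m+1,r)$.
The sequence $0\to H_m\to H_{m+1}\to H_{m+1}|_D\to0$ now gives
\[
h^1(H_m)-h^1(H_{m+1})\le\max(r-1-m,0).
\]
Since $h^1(H_0)=g$ and $h^1(H_m)=0$ for large $m$, summing gives $g\le r(r-1)/2$.

For equality, take a smooth plane curve of degree $r+1$. It has genus $g=r(r-1)/2$.
Let $x$ and $y$ be projections from two distinct points of it, normalised to have disjoint sets of zeros and poles, and take a general line bundle of degree $g+r-1$.
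The map $(x,y)$ is birational onto its image, so Theorem \ref{t1} gives an irreducible equation with this spectral curve.
The projections from points of the curve form an irreducible family. Those in $\Lambda$ form an open part of it containing $x$ and $y$, so (i) applies.

(iii) We construct the family explicitly.
Choose M\"obius functions $\zeta_1$ of $x$ and $\zeta_2$ of $y$ that are infinite at the given point.
After clearing denominators, the coefficient of $\zeta_1\zeta_2$ in the symbol has rank at most one. Row operations confine it to the last row.
In homogeneous coordinates $\zeta=(\zeta_0:\zeta_1:\zeta_2)$ on $\PP^2$, with $\zeta_0=1$ on the affine part, the symbol becomes
\[
\begin{pmatrix}L(\zeta)\\K(\zeta)\end{pmatrix}.
\]
Here $L$ is an $(r-1)\times r$ matrix of linear forms, and $K$ is a row of quadratic forms vanishing at $O_1=(0:0:1)$ and $O_2=(0:1:0)$.
By non-degeneracy, the coefficients of $\zeta_1$ and of $\zeta_2$ in this matrix have determinants that are not identically zero. In particular $L$ has rank $r-1$ at $O_1$ and $O_2$.

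The determinant $\Delta$ of the whole matrix is a form of degree $r+1$.
If $\zeta_0$ divides $\Delta$, let $E$ be the line $\zeta_0=0$. Otherwise let $E$ be the curve $\Delta=0$, which is then irreducible.
In both cases $E$ contains $O_1$ and $O_2$.
Let $\cP$ consist of the pairs $(\ell,\ell')$ of independent linear forms whose common zero $P=\ell\times\ell'$ lies on $E$ and has $\rank L(P)=r-1$.
This variety is irreducible.
For each such pair there is a unique row $\mu$ with $K(P)=\mu L(P)$.

Given two parameters with $P_i\ne P_j$, let $\lambda_{ij}$ be the equation of the line through these points. Let $\mu_{ij}(\zeta)$ be a row of linear forms with values $\mu_i$ and $\mu_j$ there.
The conics through $P_i$ and $P_j$ have the basis $\ell_i\ell_j,\ \ell_i\ell_j',\ \ell_i'\ell_j,\ \ell_i'\ell_j'$. So there are unique constant matrices $D_0,\dots,D_3$ with
\begin{equation}\label{family}
\begin{pmatrix}\lambda_{ij}L\\K-\mu_{ij}L\end{pmatrix}
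=D_0\,\ell_i\ell_j+D_1\,\ell_i\ell_j'+D_2\,\ell_i'\ell_j+D_3\,\ell_i'\ell_j' .
\end{equation}
Our family is $D_0u_{ij}+D_1u_i+D_2u_j+D_3u=0$, on the open set $U$ where the four matrices are invertible.
Changing $\mu_{ij}$, or interchanging $i$ and $j$, only performs row operations in (\ref{family}). So the normalised coefficients are well defined, regular and symmetric.
The functions $x$ and $y$ have the form $\ell/\ell'$ with $P=O_1$ and $P=O_2$. For this pair we may take $\lambda_{12}=\zeta_0$ and $\mu_{12}=0$, and we recover $Q$.

To check compatibility, set $\zeta_0=1$ and $x_i=\ell_i/\ell_i'$. Work in the quotient of $\C[\zeta_1,\zeta_2]^r$ by the rows of $L$ and $K$, with its column of generators $\psi$.
By (\ref{S}) and (\ref{family}), the matrix $\ell_1'\ell_2'\ell_3'(S_{123}-S_{132})$ annihilates $\psi$.
Hence $S_{123}=S_{132}$ whenever the columns
\[
\ell_1'\ell_2'\ell_3'\psi,\qquad\ell_1\ell_2'\ell_3'\psi,\qquad\ell_1'\ell_2\ell_3'\psi,\qquad\ell_1'\ell_2'\ell_3\psi
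\]
are independent. This is an open condition on $\cP^3$, and we show that it is not empty.
Any non-zero polynomial combination of the rows has positive degree in $\zeta_2$, so the entries of $\psi$ are independent over $\C[\zeta_1]$.
For $\ell_i=\zeta_0$ and $\ell_i'=\zeta_1-c_i\zeta_0$ with distinct $c_i$, the four products are independent polynomials in $\zeta_1$, so the condition holds.
Compatibility therefore holds on a dense set of triples, and by continuity wherever the equations are defined.

It remains to draw the consequences.
If $r\ge3$ and $\rank Q\ge r-1$ everywhere, the proof of Theorem \ref{t3} gives $g=(r-1)^2>r(r-1)/2$. So $Q$ is not covariant, by (ii).
For $r=3$ this is the converse in (iii).
For every $r\ge3$ it covers the generic equation, because irreducibility is a non-empty open condition, and the matrices of rank at most $r-2$ have codimension four while $(x,y)$ ranges over a surface.

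For $r\le2$ the hypothesis of (iii) holds at every point of $C$, which settles the irreducible equations.
A reducible non-degenerate equation has $r=2$, and $\det Q$ is a product of two forms of bidegree $(1,1)$.
Carry out the construction of (iii) at a common zero of the two factors. Then $\zeta_0$ divides $\Delta$, and in that case the construction used only non-degeneracy.
\end{proof}

For smooth curves, inequalities like (ii) go back to Castelnuovo and to Accola \cite{acc}, and the counting argument is theirs. We have written it out because $\Gamma$ may be singular.
For $r=1$ the matrix $L$ is absent, $E$ is in general a conic, and (\ref{family}) is the family (\ref{same}).

\section{Discussion}

For a generic scalar equation the dispersion curve is rational, and all functions of degree one on it are related by M\"obius transformations. This is why one formula serves in \cite{atk}.
For two components the curve is elliptic. Its functions of degree two still form a single family, which gives (\ref{ell}).
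For a generic equation with three or more components, $\Lambda$ consists of two disjoint copies of $PGL_2$.
Compatible extensions still exist, but every new direction is then a M\"obius copy of one of the two original ones, and no lattice parameter interpolates between them.
So membership of a compatible system and membership of a covariant family are different properties, even for linear equations.
For irreducible equations with three components the second property imposes two conditions, since $3\times3$ matrices of rank at most one have codimension four.

For $r\ge4$ the rank condition in Theorem \ref{t4} is sufficient but not necessary.
Take $\Gamma=\PP^1$, $\cF=\cO(r-1)$, and general rational functions $x,y$ of degree $r$.
Then $\Lambda$ is the irreducible variety of all such functions, so the equation is covariant.
But its dispersion curve has only nodes, so $\rank Q\ge r-2$ everywhere.

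Criterion (i) remains exact for $r\ge4$, but we have not reduced it to explicit equations on the coefficients.
Nor have we decided covariance for degenerate equations, or for reducible ones with $r\ge3$, although their compatible extensions are included in Theorem \ref{t1}.
Systems containing equations on edges, such as those of Boussinesq type \cite{hie11}, have singular coefficient matrices and lie outside the class (\ref{sys}).

\end{document}
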